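\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\D}{{\rm D}}
\newcommand{\DD}{{\rm D}^2}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Sc}{{\rm R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\na}{\nabla}
\newcommand{\rmd}{{\rm d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Static black branes with axion hair]{On the uniqueness of static black branes\\ with axion hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

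\begin{abstract}
We prove that the neutral Andrade--Withers black brane is the only static black hole
of the Einstein--axion equations with negative cosmological constant that has its
boundary data at infinity and a connected nondegenerate horizon. The result holds in
spacetime dimensions $4$ to $13$, at every positive temperature and for every strength
of the axions. No spatial symmetry, no condition on the topology of the horizon and no
sign of the mass is assumed. A monotone quantity along the level sets of the static
potential bounds the area of the horizon from above. The opposite bound comes from a
sharp inequality for closed manifolds of dimension $d\le 11$: if
$\theta^1,\dots,\theta^d$ are closed one-forms and the scalar curvature is at least
$\sum_a|\theta^a|^2-d$, then the volume is at least
$|\int\theta^1\wedge\dots\wedge\theta^d|$.
\end{abstract}

\maketitle

\noindent\textsc{MSC (2020):} 83C57, 53C21, 53C24, 53A10.

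\smallskip
\noindent\underline{Keywords}: static metrics, black hole uniqueness, linear axions,
Yamabe constant, minimal hypersurfaces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statements of the results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Setting of the problem.}
Let $(M,g)$ be a connected oriented Riemannian manifold of dimension $n\ge3$ with
compact boundary $\pa M$, possibly empty or disconnected. Let $u$ be a function and
$\theta=(\theta^1,\dots,\theta^{n-1})$ a family of one-forms on $M$. All of these data
are smooth up to $\pa M$. We abbreviate
\[
\theta\otimes\theta=\sum_a\theta^a\otimes\theta^a,\qquad |\theta|^2=\sum_a|\theta^a|^2,
\]
and we call $(M,g,u,\theta)$ a \emph{static solution} if
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
u\,\Ric&=\DD u-n\,u\,g+u\,\theta\otimes\theta&&\text{in }M,\\
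\Delta u&=n\,u&&\text{in }M,\\
d\theta^a&=0,\qquad \dive(u\,\theta^a)=0&&\text{in }M,\\
u&>0&&\text{in }M\setminus\pa M,\\
u&=0&&\text{on }\pa M.
\end{aligned}
\right.
\end{equation}
Here $\D$ is the Levi-Civita connection of $g$. The system says that the Lorentzian
metric $\gamma=-u^2d\tau^2+g$ solves
\[
\Ric_\gamma=-n\,\gamma+\theta\otimes\theta,
\]
and that the local primitives of the forms $\theta^a$ are massless scalar fields on the
spacetime. These fields are called \emph{axions}.

The boundary $\pa M$ is the \emph{horizon}. The first equation gives $\DD u=0$ on
$\pa M$, and the Hopf Lemma gives $|\D u|>0$ there. Hence each component of the horizon
is totally geodesic, and $|\D u|$ is a positive constant on it, called its
\emph{surface gravity}. Up to a factor $2\pi$, this is the temperature. The
\emph{axionic charge} of a closed oriented hypersurface $S$ is
\[
Q(S)=\int_S\theta^1\wedge\dots\wedge\theta^{n-1},
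\]
and it depends only on the homology class of $S$.

\begin{definition}[Conformally compact static solutions]\label{def:cc}
A static solution is \emph{conformally compact} if $M=\overline M\setminus\Sigma$,
where $\overline M$ is a compact smooth manifold with
$\pa\overline M=\pa M\sqcup\Sigma$, $\Sigma\neq\emptyset$, and the following conditions
hold near $\Sigma$.
\begin{itemize}
\item[(i)] The function $x=1/u$ has a $C^2$ extension, with $x=0$ and $dx\ne0$ on
$\Sigma$.
\item[(ii)] The metric $\bar g=x^2g$ extends to a $C^2$ Riemannian metric, and the
forms $\theta^a$ extend continuously.
\end{itemize}
Let $\sigma$ and $\theta_\infty$ be the pull-backs of $\bar g$ and $\theta$ to
$\Sigma$. The triple $(\Sigma,\sigma,\theta_\infty)$ is the \emph{conformal infinity}
of the solution.
\end{definition}

We now describe the model solutions. Given $\alpha>0$ and $\kappa>0$, let $r_0$ be the
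positive root of
\begin{equation}\label{eq:r0}
n\,r_0^2-2\kappa\,r_0-\alpha^2=0,
\end{equation}
and set
\begin{equation}\label{eq:F}
m=\frac{r_0^{\,n-2}}2\Big(r_0^2-\frac{\alpha^2}{n-2}\Big),\qquad
F(r)=r^2-\frac{\alpha^2}{n-2}-\frac{2m}{r^{n-2}}.
\end{equation}
Then $F(r_0)=0$ and $F'(r_0)=2\kappa$. On $M=[r_0,+\infty)\times\Sigma$ consider
\begin{equation}\label{eq:model}
g=\frac{dr\otimes dr}{F(r)}+r^2\sigma,\qquad u=\sqrt{F(r)},\qquad\theta=\theta_\infty.
\end{equation}
These data solve~\eqref{eq:sys} precisely when the forms $\theta^a_\infty$ are
$\sigma$-harmonic and
\begin{equation}\label{eq:HE}
\Ric_\sigma-\theta_\infty\otimes\theta_\infty=-\alpha^2\sigma.
\end{equation}
The main example is a flat torus with linear axions,
\begin{equation}\label{eq:data}
\Sigma=\R^{n-1}/\Gamma,\qquad\sigma=\sum_a dy^a\otimes dy^a,\qquad
\theta^a_\infty=\alpha\,dy^a,
\end{equation}
where $\Gamma$ is any lattice. In this case we call~\eqref{eq:model} the
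\emph{Andrade--Withers black brane} with parameters $(\alpha,\kappa)$. It was found by
Bardoux, Caldarelli and Charmousis~\cite{BCC}, and Andrade and Withers~\cite{AW} made it
the basic holographic model of momentum relaxation. Our $\alpha^2$ is one half of the
$\alpha^2$ of~\cite{AW}, and the Maxwell field of that paper is switched off. The mass
$m$ is negative at low temperature and positive at high temperature.

In~\cite{BCC,AW}, as in the study of the phases of the theory in~\cite{CCPS}, the
solution is obtained from a homogeneous ansatz. This leaves open whether the same
boundary data and the same temperature admit other static black holes, for instance
spatially modulated ones, or ones with a different horizon topology. To our knowledge
the question has not been answered in any dimension.

For zero cosmological constant, static vacuum black holes are unique by the theorems of
Israel~\cite{Isr} and of Bunting and Masood-ul-Alam~\cite{BM}. For negative
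cosmological constant, Chru\'sciel and Simon~\cite{CS} compared vacuum solutions in
$3+1$ dimensions with a Kottler solution of the same surface gravity, provided the
latter has nonpositive mass. Under this restriction, uniqueness with hyperbolic
infinity was proved by Lee and Neves~\cite{LN} and by Borghini~\cite{Bor}. Harvie and
Wang~\cite{HW} proved uniqueness with toroidal infinity in $3+1$ dimensions when no
horizon is a sphere. See~\cite{Gra} for further results. All of these theorems concern
the vacuum equations. In our problem the matter cannot vanish, since the horizon has to
carry the axionic charge prescribed at infinity.

\subsection{Statements of the main results.}
Our first theorem answers the question above.

\begin{theorem}[Black Brane Uniqueness Theorem]\label{thm:uniq}
Let $3\le n\le12$ and $\alpha>0$. Let $(M,g,u,\theta)$ be a conformally compact static
solution whose conformal infinity is given by~\eqref{eq:data}. Then
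$\pa M\neq\emptyset$. If $\pa M$ is connected, or more generally if its components have
a common surface gravity $\kappa$, then $(M,g,u,\theta)$ is isometric to the
Andrade--Withers black brane with parameters $(\alpha,\kappa)$.
\end{theorem}

This follows from two independent results. The first holds in every dimension and for
every conformal infinity. To state it, note that
$r^{n-1}F'(r)/2=r^n+(n-2)m$ is positive at $r_0$, hence on $[r_0,+\infty)$. We can
therefore define, for $t\ge0$,
\begin{equation}\label{eq:w0}
r(t)\ge r_0\quad\text{by}\quad F(r(t))=t^2,\qquad\qquad w_0(t)=\tfrac12F'(r(t))>0.
\end{equation}
On the model~\eqref{eq:model} one has $|\D u|=w_0(u)$. On a general solution, we
consider for each regular value $t\geq0$ of $u$ the quantity
\begin{equation}\label{eq:U}
U(t)=\frac1{r(t)^{n-1}\,w_0(t)}\int_{\{u=t\}}|\D u|\,\rmd A.
\end{equation}

\begin{theorem}[Monotonicity-Rigidity Theorem]\label{thm:mono}
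Let $(M,g,u,\theta)$ be a conformally compact static solution with $n\ge3$ and
$\pa M\ne\emptyset$. Let $\kappa$ be the largest surface gravity, and let $\alpha>0$ be
any number such that
\begin{equation}\label{eq:alpha}
\Sc_\sigma-|\theta_\infty|_\sigma^2\ \ge\ -(n-1)\,\alpha^2\qquad\text{on }\Sigma,
\end{equation}
where $\Sc_\sigma$ is the scalar curvature of $\sigma$. Define $r_0$ and $U$ with these
values of $\alpha$ and $\kappa$. Then the following statements hold.
\begin{itemize}
\item[(i)] The function $U$ is nondecreasing, and $U(t)\to|\Sigma|$ as $t\to+\infty$.
\item[(ii)] Either $U$ is strictly increasing, or $(M,g,u,\theta)$ is isometric
to~\eqref{eq:model}.
\item[(iii)] On every component $S$ of $\pa M$ with surface gravity $\kappa$, the
induced metric and the pull-back $\theta_S$ of $\theta$ satisfy
\begin{equation}\label{eq:hor}
\Sc_S-|\theta_S|^2\ \ge\ -(n-1)\,\frac{\alpha^2}{r_0^2}.
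\end{equation}
\end{itemize}
\end{theorem}

The second result turns~\eqref{eq:hor} into a lower bound for the area. Let $(N,h)$ be
a closed connected oriented manifold of dimension $d\ge2$, and let
$\theta=(\theta^1,\dots,\theta^d)$ be smooth closed one-forms on $N$. Put
$Q=\int_N\theta^1\wedge\dots\wedge\theta^d$ and
\[
\Y(N,[h],\theta)=\inf_{\hat h\in[h]}\ |N|_{\hat h}^{-\frac{d-2}d}
\int_N\big(\Sc_{\hat h}-|\theta|^2_{\hat h}\big)\,\rmd\mu_{\hat h}.
\]
Yamabe constants of this kind appear in the study of the Einstein--scalar field
constraint equations~\cite{CIP}.

\begin{theorem}[Sharp bound for the twisted Yamabe constant]\label{thm:yam}
If $2\le d\le11$ and $Q\neq0$, then
\begin{equation}\label{eq:yam}
\Y(N,[h],\theta)\ \le\ -\,d\,|Q|^{2/d}.
\end{equation}
Equality holds for every flat torus with $\theta^a=dy^a$.
\end{theorem}

\begin{remark}
For $d=2$, inequality~\eqref{eq:yam} combines the Gauss--Bonnet Formula with the fact
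that the energy of a map controls its area. For $d\ge3$ neither ingredient is
available. The theorem is then a counterpart, for the solutions~\eqref{eq:data}
of~\eqref{eq:HE}, of Schoen's volume conjecture for hyperbolic manifolds~\cite{Sch}.
\end{remark}

\subsection{Strategy of the proof.}
The area of the horizon is squeezed between two bounds, which coincide for the
data~\eqref{eq:data}.

The upper bound rests on the estimate $|\D u|\le w_0(u)$. Comparisons of this type go
back to Beig and Simon~\cite{BS} and to~\cite{CS}. In the latter paper the Maximum
Principle is applied to $|\D u|^2-w_0(u)^2$, and the sign of the zero order term is what
requires $m\le0$. We maximize instead the mass of the model that matches $u$ and
$|\D u|$ at a given point, a device related to the pseudo-radial function of Borghini
and Mazzieri~\cite{BoM}. Only the Strong Maximum Principle at a contact point is then
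needed, and it is insensitive to the sign of the zero order term. A small increase of
$\alpha$ prevents the maximum from escaping to infinity. The monotonicity of $U$ then
follows from the Divergence Theorem. Level set integrals of the static potential,
normalized to be constant on the model, are used by Agostiniani and Mazzieri~\cite{AM}
for asymptotically flat solutions, and in~\cite{Bor} for negative cosmological
constant.

For the lower bound we prove Theorem~\ref{thm:yam} by induction on $d$, using the
dimension descent of Schoen and Yau~\cite{SY}. The main point is the choice of the
conformal metric. We set $\theta^d$ aside and make $\Sc-\sum_{a<d}|\theta^a|^2$ equal
to $-(d-1)$. As in Cai and Galloway~\cite{CG}, stability and the inductive hypothesis
bound from below the area of a minimizing hypersurface dual to $\theta^d$. The level
sets of a primitive of $\theta^d$ compete with this hypersurface, so the Coarea Formula
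gives $\int|\theta^d|\ge|Q|$. The term $-|\theta^d|^2$, unused up to this point, now
supplies exactly what is missing to reach the constant $d$.

\subsection{Summary.}
In Section~\ref{sec:cons} we deduce from Theorems~\ref{thm:mono} and~\ref{thm:yam}
two-sided area bounds for arbitrary boundary data, and then Theorem~\ref{thm:uniq}.
Section~\ref{sec:conf} describes the solutions near infinity, and
Section~\ref{sec:grad} contains the gradient estimate. Theorems~\ref{thm:mono}
and~\ref{thm:yam} are proved in Sections~\ref{sec:mono} and~\ref{sec:yam}.

\subsection{Further directions.}
We do not treat the electrically charged branes of~\cite{AW}, nor degenerate horizons.
Configurations with several temperatures are excluded only in the situation of
Remark~\ref{rem:cold}. The restriction $n\le12$ enters only through the regularity of
area minimizing hypersurfaces in Lemma~\ref{lem:descent}.

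%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences of Theorem~\ref{thm:mono} and Theorem~\ref{thm:yam}}\label{sec:cons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A volume comparison.}
Let $d\ge3$, $c_d=4(d-1)/(d-2)$ and $\hat h=\zeta^{4/(d-2)}h$ with $\zeta>0$. For any
finite family $\theta$ of one-forms we have
$|\theta|_{\hat h}^2=\zeta^{-4/(d-2)}|\theta|_h^2$, and therefore
\begin{equation}\label{eq:conflaw}
\Sc_{\hat h}-|\theta|^2_{\hat h}
=\zeta^{-\frac{d+2}{d-2}}\Big(-c_d\,\Delta_h\zeta+\big(\Sc_h-|\theta|_h^2\big)\zeta\Big).
\end{equation}
It follows that
\begin{equation}\label{eq:ray}
\Y(N,[h],\theta)=\inf_{\zeta>0}\
\frac{\int_N\big(c_d|\na\zeta|^2+(\Sc_h-|\theta|_h^2)\,\zeta^2\big)\,\rmd\mu_h}
{\|\zeta\|^2_{L^{2d/(d-2)}}}.
\end{equation}
For $d=2$ the functional that defines $\Y$ is constant on $[h]$.

\begin{corollary}\label{cor:vol}
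Let $(N,h)$ be closed and oriented, of dimension $2\le d\le11$, and let
$\theta^1,\dots,\theta^d$ be closed one-forms. Suppose that for some $\lambda>0$
\begin{equation}\label{eq:spec}
\int_N\Big(2|\na\zeta|^2+\big(\Sc_h-|\theta|^2+d\lambda^2\big)\zeta^2\Big)\rmd\mu\ \ge\ 0
\qquad\text{for all }\zeta\in C^\infty(N).
\end{equation}
This is the case, in particular, if $\Sc_h-|\theta|^2\ge-d\lambda^2$. Then
\[
\Big|\int_N\theta^1\wedge\dots\wedge\theta^d\Big|\ \le\ \lambda^d\,|N|.
\]
\end{corollary}

\begin{proof}
Summing over components, we may assume that $N$ is connected and $Q\ne0$. We claim that
$\Y\ge-d\lambda^2|N|^{2/d}$. For $d=2$, take $\zeta=1$ in~\eqref{eq:spec}. For $d\ge3$,
use~\eqref{eq:ray}, the inequality $c_d>2$, and the H\"older inequality
$\int\zeta^2\le|N|^{2/d}\|\zeta\|^2_{L^{2d/(d-2)}}$. The claim and~\eqref{eq:yam} give
$|Q|^{2/d}\le\lambda^2|N|^{2/d}$.
\end{proof}

The proof uses Theorem~\ref{thm:yam} only in the same dimension $d$. This will matter
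in Section~\ref{sec:yam}.

\subsection{Area bounds and uniqueness.}

\begin{theorem}[Area bounds]\label{thm:area}
In the setting of Theorem~\ref{thm:mono}, suppose that $n\le12$. Let $S_1,\dots,S_J$ be
the components of $\pa M$, with surface gravities $\kappa_1,\dots,\kappa_J$, and let
$\pa_*M$ be the union of those with $\kappa_j=\kappa$. Then
\begin{equation}\label{eq:area}
\Big(\frac{r_0}\alpha\Big)^{n-1}|Q(\pa_*M)|\ \le\ |\pa_*M|\ \le\
\sum_{j=1}^J\frac{\kappa_j}{\kappa}\,|S_j|\ \le\ r_0^{\,n-1}|\Sigma|.
\end{equation}
The last inequality is an equality if and only if the solution is isometric
to~\eqref{eq:model}.
\end{theorem}

\begin{proof}
By~\eqref{eq:hor}, Corollary~\ref{cor:vol} applies to $\pa_*M$ with $d=n-1$ and
$\lambda=\alpha/r_0$. This gives the first inequality, and the second is trivial. Since
$w_0(0)=\kappa$, we have
\[
U(0)=\frac1{\kappa\,r_0^{\,n-1}}\sum_j\kappa_j|S_j|.
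\]
Thus the third inequality reads $U(0)\le|\Sigma|$, which is
Theorem~\ref{thm:mono}-(i). In the case of equality $U$ is constant, and
Theorem~\ref{thm:mono}-(ii) applies. The converse is immediate from~\eqref{eq:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
The form $\theta^1\wedge\dots\wedge\theta^{n-1}$ is closed. Applying Stokes' Theorem on
$\{u\le t\}$ and letting $t\to+\infty$, we get
\begin{equation}\label{eq:stokes}
|Q(\pa M)|=|Q(\Sigma)|.
\end{equation}
For the data~\eqref{eq:data} the right hand side equals $\alpha^{n-1}|\Sigma|>0$, so
$\pa M$ is not empty. Moreover~\eqref{eq:alpha} holds with equality, and
$\pa_*M=\pa M$ by assumption. Hence the first and the last term in~\eqref{eq:area} are
both equal to $r_0^{\,n-1}|\Sigma|$, and the rigidity statement of
Theorem~\ref{thm:area} concludes the proof.
\end{proof}

\begin{remark}\label{rem:cold}
The assumption on the surface gravities was used only to ensure that
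$Q(\pa_*M)=Q(\pa M)$. The conclusion of Theorem~\ref{thm:uniq} therefore holds whenever
the components with $\kappa_j<\kappa$ have zero total charge. This is so, for example,
if they have vanishing first Betti number.
\end{remark}

For anisotropic axions the same argument determines the area of the horizon up to a
factor that measures the anisotropy.

\begin{corollary}
Let $3\le n\le12$. Consider a conformally compact static solution whose conformal
infinity is a flat torus with $\theta_\infty^a=\sum_bB^a_b\,dy^b$, where $B$ is a
constant invertible matrix. Suppose that the horizon is connected, with surface gravity
$\kappa$, and set $\alpha^2=|B|^2/(n-1)$. Then
\[
\frac{|\det B|}{\alpha^{n-1}}\ \le\ \frac{|\pa M|}{r_0^{\,n-1}|\Sigma|}\ \le\ 1,
\]
and the second inequality is strict unless $B/\alpha$ is orthogonal.
\end{corollary}

\begin{proof}
Combine~\eqref{eq:area} with~\eqref{eq:stokes}, where now
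$|Q(\Sigma)|=|\det B|\,|\Sigma|$. Equality on the right forces the solution to
be~\eqref{eq:model}, and then~\eqref{eq:HE} reads $B^TB=\alpha^2I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equations in the conformal compactification}\label{sec:conf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and in the next two, we work under the hypotheses of
Theorem~\ref{thm:mono} and write $W=|\D u|^2$. The following computation extends the
vacuum one of~\cite{CS}.

\begin{lemma}\label{lem:inf}
The function $W-u^2$ extends continuously to $\Sigma$, and
\begin{equation}\label{eq:inf}
W-u^2\le\frac{\alpha^2}{n-2}\quad\text{on }\Sigma,\qquad\qquad
\lim_{t\to+\infty}t^{-n}\int_{\{u=t\}}|\D u|\,\rmd A=|\Sigma|.
\end{equation}
\end{lemma}

\begin{proof}
Bars refer to $\bar g$, and so do the norms and the traces in this proof. From
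$g=x^{-2}\bar g$ and $u=1/x$ we obtain
\begin{align*}
\Ric&=\overline{\Ric}+(n-2)\frac{\bar\na^2x}{x}
+\Big(\frac{\bar\Delta x}x-(n-1)\frac{|dx|^2}{x^2}\Big)\bar g,\\
\frac{\DD u}u&=-\frac{\bar\na^2x}x+\frac{|dx|^2}{x^2}\,\bar g.
\end{align*}
The first two equations in~\eqref{eq:sys} are thus equivalent to
\begin{equation}\label{eq:confsys}
n\big(|dx|^2-1\big)=x\,\bar\Delta x,\qquad\quad
(n-1)\bar\na^2x=x\,T,\qquad\text{where }\ T=\theta\otimes\theta-\overline{\Ric}.
\end{equation}
The tensor $T$ is continuous up to $\Sigma$. It follows that $\Sigma$ is totally
geodesic, that $\bar\nu=\bar\na x$ is a unit normal along $\Sigma$, and that
\[
W-u^2=\frac{|dx|^2-1}{x^2}=\frac{\tr T}{n(n-1)}.
\]
This proves the continuous extension.

By~\eqref{eq:confsys}, the derivative of $|dx|^2$ along $\bar\na x$ is
$2x\,T(\bar\na x,\bar\na x)/(n-1)$. De l'H\^opital's rule along the integral curves of
$\bar\na x$ then shows that $W-u^2=T(\bar\nu,\bar\nu)/(n-1)$ on $\Sigma$. Comparing the
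two expressions, we find $\tr T=n\,T(\bar\nu,\bar\nu)$ on $\Sigma$. The Gauss equation
$\Sc_\sigma=\bar\Sc-2\,\overline{\Ric}(\bar\nu,\bar\nu)$ and~\eqref{eq:alpha} now give
\[
(n-2)\,T(\bar\nu,\bar\nu)=\tr T-2\,T(\bar\nu,\bar\nu)
=|\theta_\infty|^2_\sigma-|\theta(\bar\nu)|^2-\Sc_\sigma\le(n-1)\alpha^2,
\]
which is the first assertion in~\eqref{eq:inf}. The second follows from
\[
t^{-n}\int_{\{u=t\}}|\D u|\,\rmd A=\int_{\{x=1/t\}}|dx|\,\rmd\bar A,
\]
because $|dx|=1$ on $\Sigma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The gradient estimate}\label{sec:grad}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Comparison with a model.}
In this subsection $w_0$ is the function~\eqref{eq:w0} associated with an
\emph{arbitrary} pair of positive parameters. Put $W_0=w_0^2$ and $p=W_0'/2$. Since
$r'(t)=t/w_0$, we have $p=t\,F''(r)/2$. In terms of $z=(n-2)\,m\,r^{-n}$,
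\[
w_0=r(1+z),\qquad\tfrac12F''=1-(n-1)z,\qquad\tfrac12F'''=\frac{n(n-1)z}{r}.
\]
From these formulas one reads off the two identities
\begin{equation}\label{eq:ode}
nt-p=(n-1)\frac{t\,w_0}r,\qquad\qquad
\tfrac12\big(W_0''\,W_0+nt\,W_0'\big)=\mathcal G(t,W_0,p),
\end{equation}
where
\[
\mathcal G(t,W,P)=P^2+\frac{(nt-P)^2}{n-1}+\frac{P\,W}t.
\]
Indeed, both sides of the second identity are equal to
$\frac12F''W_0+t^2\big(n+n(n-1)z^2\big)$.

\begin{lemma}\label{lem:smp}
Suppose that $W\le W_0(u)$ on $M$, with equality at some point of $M\setminus\pa M$.
Then $W\equiv W_0(u)$, the level sets of $u$ are totally umbilic with mean curvature
$(n-1)u/r(u)$, and $\theta(\D u)\equiv0$.
\end{lemma}

\begin{proof}
We work on the open set $\Omega=\{u>0,\ W>0\}$, which contains all interior contact
points because $W_0>0$. Let $\mathring A$ be the trace-free second fundamental form of
the level sets of $u$, let $\D^\top$ be the tangential gradient, and set
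\[
P=\frac{\DD u(\D u,\D u)}W=\frac{\langle\D W,\D u\rangle}{2W}.
\]
The mean curvature of the level sets is $(nu-P)/|\D u|$, and
\[
|\DD u|^2=P^2+\frac{(nu-P)^2}{n-1}+W|\mathring A|^2+2\big|\D^\top|\D u|\big|^2.
\]
By the Bochner formula and~\eqref{eq:sys},
\[
\tfrac12\Delta W=|\DD u|^2+\frac{P\,W}u+|\theta(\D u)|^2=\mathcal G(u,W,P)+\mathcal E,
\]
where
\[
\mathcal E=W|\mathring A|^2+2\big|\D^\top|\D u|\big|^2+|\theta(\D u)|^2\ \ge\ 0.
\]
Let $\Phi=W-W_0(u)\le0$. Subtracting~\eqref{eq:ode}, we get
\begin{equation}\label{eq:Phi}
\tfrac12\Delta\Phi=\mathcal G(u,W,P)-\mathcal G(u,W_0,p)-\tfrac12W_0''\,\Phi+\mathcal E.
\end{equation}
Now $P-p=\langle\D\Phi,\D u\rangle/(2W)$ and $W-W_0=\Phi$, while $\mathcal G$ is a
polynomial in its last two arguments. Hence~\eqref{eq:Phi} takes the form
\[
\Delta\Phi=\langle X,\D\Phi\rangle+c\,\Phi+2\mathcal E,
\]
with $X$ and $c$ smooth on $\Omega$. As $\Phi\le0$, this implies
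$\Delta\Phi-\langle X,\D\Phi\rangle-c^+\Phi\ge0$. By the Strong Maximum
Principle~\cite[Theorem 3.5]{GT}, the zero set of $\Phi$ is open in $M\setminus\pa M$.
It is also closed and nonempty, so $\Phi\equiv0$. Then $P=p$ and $\mathcal E=0$, and the
value of the mean curvature follows from the first identity in~\eqref{eq:ode}.
\end{proof}

\subsection{The mass as a function on $M$.}
From now on we display the parameters when needed, writing $m(\alpha,\kappa)$ and
$w_0^{\alpha,\kappa}$. Let $\beta>0$. For $t,w\ge0$, let $\rho>0$ be the solution of
\begin{equation}\label{eq:rho}
n\rho^2-2w\rho=(n-2)\,t^2+\beta^2,
\end{equation}
and define
\[
\mathfrak m_\beta(t,w)=\frac{\rho^{n-2}}2\Big(\rho^2-t^2-\frac{\beta^2}{n-2}\Big).
\]
For fixed $t$, the root $\rho$ increases strictly to $+\infty$ with $w$, and
$\pa\mathfrak m_\beta/\pa\rho=\rho^{n-2}w$. Thus $\mathfrak m_\beta(t,\cdot)$ is
strictly increasing and unbounded above. Moreover, for every $k>0$, the radius
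$\rho=r(t)$ of the model with parameters $(\beta,k)$ solves~\eqref{eq:rho} with
$w=w_0^{\beta,k}(t)$. Consequently
$\mathfrak m_\beta(t,w_0^{\beta,k}(t))=m(\beta,k)$, and
\begin{equation}\label{eq:equiv}
\mathfrak m_\beta(t,w)\le m(\beta,k)\quad\Longleftrightarrow\quad w\le w_0^{\beta,k}(t),
\end{equation}
with equality on one side if and only if it holds on the other. In particular
$m(\beta,k)=\mathfrak m_\beta(0,k)$ increases strictly to $+\infty$ with $k$.

\begin{proposition}\label{prop:grad}
Under the hypotheses of Theorem~\ref{thm:mono}, we have
$|\D u|\le w_0^{\alpha,\kappa}(u)$ on $M$.
\end{proposition}

\begin{proof}
Fix $\beta>\alpha$ and consider the continuous function
$\mathfrak m=\mathfrak m_\beta(u,|\D u|)$ on $M$. Inserting $2w\rho\le w^2+\rho^2$
in~\eqref{eq:rho}, we obtain
\[
(n-1)\Big(\rho^2-u^2-\frac{\beta^2}{n-2}\Big)\ \le\ W-u^2-\frac{\beta^2}{n-2}.
\]
By Lemma~\ref{lem:inf}, the right hand side is bounded above by a negative constant
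near $\Sigma$. Since $n\rho^2\ge(n-2)u^2$, we also have $\rho\to+\infty$ at $\Sigma$.
Therefore $\mathfrak m\to-\infty$ at $\Sigma$, and $\mathfrak m$ attains its maximum
$m^*$ on a compact subset of $M$.

On $\pa M$ we have $\mathfrak m\le m(\beta,\kappa)$, because $\kappa$ is the largest
surface gravity. Suppose that $m^*>m(\beta,\kappa)$. Then $m^*=m(\beta,k)$ for some
$k>\kappa$, and the maximum is attained in $M\setminus\pa M$. By~\eqref{eq:equiv},
Lemma~\ref{lem:smp} applies to the model with parameters $(\beta,k)$. It gives
$\mathfrak m\equiv m^*$, which is impossible.

Hence $\mathfrak m\le m(\beta,\kappa)$, that is, $|\D u|\le w_0^{\beta,\kappa}(u)$. The
statement follows by letting $\beta\to\alpha$ at each point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:mono}}\label{sec:mono}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

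In this section $r$, $w_0$ and $W_0$ refer to the parameters $(\alpha,\kappa)$ of the
statement.

\subsection{Monotonicity.}
The function $N_0(t)=r(t)^{n-1}w_0(t)=r(t)^n+(n-2)m$ is positive and satisfies
$N_0'=nt\,N_0/W_0$. Using $\Delta u=nu$ and Proposition~\ref{prop:grad}, we find
\[
\dive\Big(\frac{\D u}{N_0(u)}\Big)=\frac{n\,u}{N_0(u)}\Big(1-\frac{W}{W_0(u)}\Big)\ \ge\ 0.
\]
Since $u$ is proper, the Divergence Theorem gives, for regular values $0\le t_1<t_2$,
\begin{equation}\label{eq:mono}
U(t_2)-U(t_1)=\int_{\{t_1<u<t_2\}}\frac{n\,u}{N_0(u)}\Big(1-\frac{W}{W_0(u)}\Big)\rmd\mu\ \ge\ 0.
\end{equation}
All large values of $u$ are regular, and $N_0(t)/t^n\to1$ as $t\to+\infty$. By
Lemma~\ref{lem:inf}, $U(t)\to|\Sigma|$. This proves (i).

\subsection{Rigidity.}
Suppose that $U(t_1)=U(t_2)$ for some regular values $t_1<t_2$. By~\eqref{eq:mono},
$W=W_0(u)$ on a nonempty open set, so the conclusions of Lemma~\ref{lem:smp} hold. In
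particular $u$ has no critical points. The flow of $\D u/W$ identifies $M$ with
$[0,+\infty)\times\pa M$, and
\[
g=\frac{du\otimes du}{W_0(u)}+g_u,
\]
where $g_u$ is the metric induced on the level sets. Their second fundamental form is
$(u/r)\,g_u$, whence
\[
\pa_ug_u=\frac{2u}{r\,w_0}\,g_u=2\,\frac{r'}{r}\,g_u.
\]
Thus $g_u=r^2h$ for a fixed metric $h$ on $\pa M$. Taking $r=r(u)$ as a coordinate, we
get $g=dr\otimes dr/F+r^2h$ and $u=\sqrt F$. The forms $\theta^a$ are closed and
annihilate $\pa_r$, so they are pulled back from $\pa M$.

Near $\Sigma$, the flow lines are the trajectories of $\bar\na x/|dx|^2$. This vector
field is of class $C^1$ up to $\Sigma$ and is transverse to it. Hence the flow extends
to a $C^1$ diffeomorphism from $\pa M$ onto $\Sigma$. Since $x^2g_u=(r/u)^2h\to h$, this
diffeomorphism identifies $h$ with $\sigma$ and $\theta$ with $\theta_\infty$. The
solution is therefore~\eqref{eq:model}, and (ii) is proved.

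\subsection{The curvature of the horizon.}
Let $S$ be a component of $\pa M$ with surface gravity $\kappa$, and let $\nu$ be its
inner unit normal. On $S$, the equation $u\dive\theta^a+\theta^a(\D u)=0$ reduces to
$\theta(\nu)=0$. In particular $|\theta|=|\theta_S|$ there. Along a unit speed geodesic
$\xi(s)$ that leaves $S$ orthogonally, we have $u=\kappa s+O(s^2)$ and
\[
\frac{dW}{ds}=2u\,\big(\Ric+n\,g-\theta\otimes\theta\big)(\D u,\dot\xi)
=2\kappa^2\big(\Ric(\nu,\nu)+n\big)s+O(s^2).
\]
Hence
\[
W=\kappa^2+\big(\Ric(\nu,\nu)+n\big)u^2+O(u^3).
\]
On the other hand, the first identity in~\eqref{eq:ode} shows that
\[
W_0(u)=\kappa^2+\Big(n-(n-1)\frac\kappa{r_0}\Big)u^2+O(u^4).
\]
Proposition~\ref{prop:grad} and~\eqref{eq:r0} now imply
\begin{equation}\label{eq:ricnn}
2\,\Ric(\nu,\nu)\ \le\ -2(n-1)\frac\kappa{r_0}\ =\ -n(n-1)+(n-1)\frac{\alpha^2}{r_0^2}.
\end{equation}
The trace of the first equation in~\eqref{eq:sys} gives $\Sc_g=-n(n-1)+|\theta|^2$.
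Since $S$ is totally geodesic, the Gauss equation reads
\[
2\,\Ric(\nu,\nu)=-n(n-1)+|\theta_S|^2-\Sc_S.
\]
Together with~\eqref{eq:ricnn}, this is~\eqref{eq:hor}. The proof of
Theorem~\ref{thm:mono} is complete.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:yam}}\label{sec:yam}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We start with the equality statement. On a flat torus with $\theta^a=dy^a$ we have
$\Sc-|\theta|^2=-d$ and $|Q|=|N|$. Testing with the flat metric gives
$\Y\le-d|Q|^{2/d}$. The opposite inequality is the claim in the proof of
Corollary~\ref{cor:vol}, with $\lambda=1$.

We prove~\eqref{eq:yam} by induction on $d$. If $d=2$ and $Q\ne0$, then $N$ has positive
genus. Since $|\theta^1|^2+|\theta^2|^2\ge2|\theta^1\wedge\theta^2|$, the Gauss--Bonnet
Formula gives
\[
\Y=4\pi\chi(N)-\int_N|\theta|^2\,\rmd\mu\ \le\ -2|Q|.
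\]
Let now $3\le d\le11$. Assume that Theorem~\ref{thm:yam}, and with it
Corollary~\ref{cor:vol}, holds in dimension $d-1$. We write
\[
\vartheta=(\theta^1,\dots,\theta^{d-1}),\qquad
\Theta=\theta^1\wedge\dots\wedge\theta^{d-1}.
\]

\subsection{The descent.}
Every integral homology class of a closed Riemannian manifold contains a mass
minimizing integral current. We need the following regularity theorem.

\begin{theorem}[{Chodosh--Mantoulidis--Schulze--Wang \cite[Theorem 1.2]{CMSW}}]\label{thm:cmsw}
Let $(N,h)$ be a closed oriented manifold of dimension $d\le11$, and fix a nonzero
class in $H_{d-1}(N,\Z)$. There are metrics $h'$, arbitrarily $C^\infty$-close to $h$,
for which every mass minimizing integral current in the class is a finite sum
$\sum_ik_i[N_i]$. Here $k_i\in\Z$, and the $N_i$ are disjoint smooth closed oriented
hypersurfaces.
\end{theorem}

For $d\le7$ no perturbation is needed, by the classical regularity theory. The cases
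$d=8$ and $d=9,10$ go back to~\cite{Sma} and~\cite{CMS}.

\begin{lemma}\label{lem:descent}
Let $h$ be a metric on $N$ with $\Sc_h-|\vartheta|_h^2\ge-(d-1)$. Then every closed
one-form $\omega$ satisfies
\begin{equation}\label{eq:descent}
\Big|\int_N\Theta\wedge\omega\Big|\ \le\ \int_N|\omega|_h\,\rmd\mu_h.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree one and continuous in $\omega$, and the closed
forms with rational periods are dense among all closed forms. We may thus assume that
$\omega=df$ for a smooth map $f:N\to\R/\Z$. We may also assume that the left hand side
is not zero. The regular fibers of $f$ then represent a nonzero class in
$H_{d-1}(N,\Z)$, and the integral of $\Theta$ over this class is
$\pm\int_N\Theta\wedge\omega$.

Fix $\lambda>1$. Choose $h'$ as in Theorem~\ref{thm:cmsw}, so close to $h$ that
\[
\Sc_{h'}-|\vartheta|^2_{h'}\ge-(d-1)\lambda^2,
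\]
and let $\sum_ik_i[N_i]$ be a minimizer, with $k_i\neq0$. Until the last line of the
proof, all quantities refer to $h'$. Each $N_i$ is a two-sided stable minimal
hypersurface, with unit normal $\nu$ and second fundamental form $A$. The stability
inequality and the Gauss equation give, for every $\zeta\in C^\infty(N_i)$,
\[
\int_{N_i}2|\na\zeta|^2\ \ge\ \int_{N_i}2\big(\Ric(\nu,\nu)+|A|^2\big)\zeta^2
\ =\ \int_{N_i}\big(\Sc_{h'}-\Sc_{N_i}+|A|^2\big)\zeta^2.
\]
Restricting a one-form to $N_i$ does not increase its norm. Therefore
\[
\int_{N_i}\Big(2|\na\zeta|^2+\big(\Sc_{N_i}-|\vartheta_{N_i}|^2+(d-1)\lambda^2\big)\zeta^2\Big)\ \ge\ 0.
\]
This is~\eqref{eq:spec} in dimension $d-1$, and Corollary~\ref{cor:vol} yields
$|\int_{N_i}\Theta|\le\lambda^{d-1}|N_i|$. Summing over $i$ and using the minimizing
property, we obtain for every regular value $s$ of $f$
\[
\Big|\int_N\Theta\wedge\omega\Big|=\Big|\sum_ik_i\int_{N_i}\Theta\Big|
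\ \le\ \lambda^{d-1}\sum_i|k_i|\,|N_i|\ \le\ \lambda^{d-1}\,|f^{-1}(s)|.
\]
We integrate over $s\in\R/\Z$. By Sard's Theorem and the Coarea Formula, the right hand
side becomes $\lambda^{d-1}\int_N|\omega|_{h'}\,\rmd\mu_{h'}$. Letting first $h'\to h$
and then $\lambda\to1$, we arrive at~\eqref{eq:descent}.
\end{proof}

\subsection{The choice of the conformal metric.}

\begin{lemma}\label{lem:normal}
If $Q\ne0$, there is $\hat h\in[h]$ with
$\Sc_{\hat h}-|\vartheta|_{\hat h}^2=-(d-1)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the first eigenvalue of the operator
$L=-c_d\Delta_h+\Sc_h-|\vartheta|_h^2$, and let $\zeta_1>0$ be a corresponding
eigenfunction. Suppose that $\ell\ge0$. By~\eqref{eq:conflaw}, the metric
$h_1=\zeta_1^{4/(d-2)}h$ satisfies $\Sc-|\vartheta|^2\ge0$, and so does
$\varepsilon^2h_1$ for every $\varepsilon>0$. Lemma~\ref{lem:descent}, applied to
$\varepsilon^2h_1$ with $\omega=\theta^d$, gives
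\[
|Q|\le\varepsilon^{d-1}\int_N|\theta^d|_{h_1}\,\rmd\mu_{h_1}.
\]
This is false for small $\varepsilon$. Hence $\ell<0$.

Consider now the equation
\[
L\zeta+(d-1)\,\zeta^{\frac{d+2}{d-2}}=0.
\]
Since $\ell<0$, every small positive multiple of $\zeta_1$ is a subsolution, and every
large constant is a supersolution. The method of sub- and supersolutions provides a
smooth positive solution $\zeta$. By~\eqref{eq:conflaw}, the metric
$\hat h=\zeta^{4/(d-2)}h$ has the required property.
\end{proof}

\subsection{Conclusion.}
Let $\hat h$ be given by Lemma~\ref{lem:normal}, and let $v=|N|_{\hat h}$. By
Lemma~\ref{lem:descent} with $\omega=\theta^d$ and the Cauchy--Schwarz inequality,
\[
\int_N|\theta^d|^2_{\hat h}\,\rmd\mu_{\hat h}\ \ge\
\frac1v\Big(\int_N|\theta^d|_{\hat h}\,\rmd\mu_{\hat h}\Big)^2\ \ge\ \frac{Q^2}v.
\]
Since $\Sc_{\hat h}-|\theta|^2_{\hat h}=-(d-1)-|\theta^d|^2_{\hat h}$, testing the
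definition of $\Y$ with $\hat h$ gives
\[
\Y(N,[h],\theta)\ \le\ -\Big((d-1)\,v^{\frac2d}+Q^2\,v^{-\frac{2(d-1)}d}\Big)
\ \le\ -\,d\,|Q|^{\frac2d}.
\]
The last step is the inequality between the arithmetic and the geometric mean of $d$
numbers whose product is $Q^2$. This closes the induction and proves
Theorem~\ref{thm:yam}.\qed

\end{document}
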